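# INVERSE SCATTERING FROM ONE INCIDENT DIRECTION FOR A SEMILINEAR WAVE EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: A wave equation in two or more space dimensions, with a compactly supported potential and a compactly supported polynomial nonlinearity, is probed by small plane waves traveling in one fixed direction. The waves observed on any open set outside the scatterer are shown to determine the potential and the nonlinearity, provided that the latter is not identically zero. No smallness, symmetry, or genericity of the coefficients is assumed, and the nonlinearity may be confined to an arbitrarily small unknown region away from the potential.

**Mathematics Subject Classification (2020):** 35R30, 35L71, 35P25

**Keywords:** fixed angle inverse scattering, semilinear wave equation, nonlinear inclusion, divergent beam transform

## 1. INTRODUCTION

Consider the semilinear wave equation
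$$u_{tt}-\Delta u+q(x)\,u+\sum_{j=2}^{m}\frac{a_j(x)}{j!}\,u^j=0,\qquad t\in\mathbf R,\quad x\in\mathbf R^n,\tag{1.1}$$
where $n\ge2$, $m\ge2$, and the coefficients are real valued, smooth, and compactly supported in an open ball $B$. Write $x=(x',z)$ and $\theta=(0,\dots,0,1)$. We study the solutions satisfying
$$u(t,x)=\varepsilon f(t-z),\qquad t\ll0,\tag{1.2}$$
with a real profile $f\in C_c^\infty(\mathbf R)$. Thus every incident wave travels in the same direction $\theta$. By the usual energy estimates, for each $T$ the solution exists for $t<T$ and is smooth in $(\varepsilon,t,x)$ when $|\varepsilon|$ is small enough.

Fix a nonempty open set $\Omega\subset\mathbf R^n\setminus\overline B$. We say that two equations of the form (1.1) have the *same data* if, for every $f$ and $T$, their solutions agree on $(-\infty,T)\times\Omega$ for all sufficiently small $|\varepsilon|$. The inverse problem is to determine the coefficients from these data. We prove in Theorem 6.2 that they are all uniquely determined as soon as some $a_j$ is not identically zero.

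When all the $a_j$ vanish, this is the fixed angle inverse scattering problem. Rakesh and Salo [1,2] describe it as a longstanding open problem, and they prove uniqueness when the two directions $\pm\theta$ are used. With one direction, uniqueness is known for the zero potential, for small or generic potentials, and under symmetry or related structural conditions [1-5]. A claimed general proof has a gap, as explained in [1,5].

For nonlinear equations, the closest result known to us is due to El Maddah, Lassas, Liimatainen, Pohjola, and Tyni [6]. They recover a Kerr coefficient from one incident direction when the linear background is homogeneous, in which case the data give its Fourier transform. Other results on nonlinear terms and potentials use waves from many directions or many sources [7-10].

In our problem the linear background is unknown, and the first order in $\varepsilon$ is exactly the open linear problem. We obtain the potential from the higher orders, and we obtain it everywhere, including outside the support of the nonlinearity. Those orders contain more variables than the linear data. We make no claim about purely linear equations or about nonpolynomial nonlinearities.

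The proof uses several known ideas. Aktosun, Papanicolaou, and Zisis [11] expanded in the amplitude and recovered the coefficients recursively, at complex frequencies, for a stationary equation on the line. The principle that nonlinear interactions act as artificial sources is due to Kurylev, Lassas, and Uhlmann [7]. Producing a slow source from fast collinear waves is the mechanism of Westervelt's parametric array [12], and iterating such a construction is analogous to the saturation method of Agrachev and Sarychev [13] in control theory. What we add is that the sources generated from one direction contain an algebra, and that the geometry of its level sets supplies enough ray integrals to determine $q$.

In Section 2 we reduce (1.1) to a hierarchy of linear equations. In Section 3 we construct the internal sources, and in Section 4 we use them to determine the top coefficient $a_m$. Section 5 treats the potential. Section 6 treats the remaining coefficients and contains the main theorem, and Section 7 gives two examples.

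## 2. PRELIMINARIES

Through Section 6 we consider two equations with the same data, at least one of which is nonlinear. A tilde marks the quantities belonging to the second one. We take $m$ to be the larger of the two degrees and put $a:=a_m$ and $\tilde a:=\tilde a_m$, so that these two functions are not both identically zero.

Choose $\tau_0>0$ with $\tau_0^2>2\max\{\|q\|_\infty,\|\tilde q\|_\infty\}$, and let $\Lambda:=\{k:\operatorname{Im}k>\tau_0\}$. Since $\big||\xi|^2-k^2\big|\ge|k|\operatorname{Im}k$ for $\xi\in\mathbf R^n$, a Neumann series shows that
$$R(k):=(-\Delta+q-k^2)^{-1}$$
exists on $L^2(\mathbf R^n)$ and is analytic for $k\in\Lambda$, with norm at most $2/(|k|\operatorname{Im}k)$. By elliptic regularity, its norm on each $H^s$ grows at most polynomially in $k$.

Let $\mathcal E$ be the space of smooth complex functions supported in $\overline B$. For a unit vector $\nu$, define
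$$S_\nu(k)g:=e^{-ik\nu\cdot x}R(k)\big(e^{ik\nu\cdot x}g\big),\qquad J_\nu g(x):=\int_{-\infty}^0g(x+s\nu)\,ds.$$
We drop the subscript when $\nu=\theta$. Thus $w=S(k)g$ solves $P_kw=g$, where
$$P_k:=-\Delta-2ik\,\partial_z+q.$$

**Proposition 2.1.** *Let $k\in\Lambda$.*

(i) *As $\operatorname{Re}k\to\pm\infty$ with $\operatorname{Im}k$ fixed, we have the asymptotic expansion*
$$S_\nu(k)g\sim\sum_{j\ge0}(-2ik)^{-j-1}g_j,\qquad g_0=J_\nu g,\quad g_{j+1}=J_\nu(\Delta-q)g_j.\tag{2.1}$$
*It holds with all $x$-derivatives on compact sets, uniformly in $\nu$ and for $g$ in bounded subsets of $\mathcal E$.*

(ii) *For fixed $k$, the operator $S(k)$ maps bounded, weak-star null sequences in $L^\infty(B)$ to sequences tending to zero locally uniformly.*

(iii) *Let $\beta\in\mathcal E$, and let $\varphi$ be real and smooth. For fixed $k$, as $\lambda\to\pm\infty$ we have, locally uniformly,*
$$\lambda^2S(k)(\beta e^{i\lambda\varphi})=\frac{\beta e^{i\lambda\varphi}}{|\nabla\varphi|^2}+o(1)\quad\text{if }\nabla\varphi\ne0\text{ on }\operatorname{supp}\beta,\tag{2.2}$$
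$$i\lambda\,J(\beta e^{i\lambda\varphi})=\frac{\beta e^{i\lambda\varphi}}{\varphi_z}+o(1)\quad\text{if }\varphi_z\ne0\text{ on }\operatorname{supp}\beta.\tag{2.3}$$

PROOF: The $g_j$ are supported in $\overline B+[0,\infty)\nu$ and grow polynomially with all their derivatives. Hence $e^{ik\nu\cdot x}g_j$ is a Schwartz function. Applying $-\Delta-2ik\,\nu\cdot\nabla+q$ to the sum of the terms with $j\le N$ gives $g-(-2ik)^{-N-1}(\Delta-q)g_N$. By the bounds on $R(k)$, this sum differs from $S_\nu(k)g$ by $O(|k|^{C_s-N})$ in $H^s$ on compact sets, where $C_s$ does not depend on $N$. Since $N$ is arbitrary, (i) follows.

By interior elliptic estimates, $S(k)$ is bounded from $L^\infty(B)$ to $W^{2,p}_{\rm loc}$ for every finite $p$. The compact Sobolev embedding gives (ii).

For (2.2), let $w_\lambda=(\beta|\nabla\varphi|^{-2}+\lambda^{-1}\beta_1)e^{i\lambda\varphi}$. We can choose $\beta_1$ so that
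$$P_kw_\lambda=(\lambda^2\beta+\beta_2+\lambda^{-1}\beta_3)e^{i\lambda\varphi},$$
with smooth $\beta_1,\beta_2,\beta_3$ supported in $\operatorname{supp}\beta$. Now $w_\lambda=S(k)P_kw_\lambda$, and (ii) applies to the last two terms. Two integrations by parts give (2.3). ∎

Let $I$ be a finite set, and attach a frequency $k_l\in\Lambda$ to each $l\in I$. For $L\subset I$ put $k_L:=\sum_{l\in L}k_l$. Define
$$W_{\{l\}}=W_l:=1-S(k_l)q,\tag{2.4}$$
$$W_L:=-S(k_L)\Big(\sum_\pi a_{|\pi|}\prod_{L'\in\pi}W_{L'}\Big),\qquad|L|\ge2,\tag{2.5}$$
where $\pi$ runs over the partitions of $L$ into $|\pi|$ nonempty blocks, with $2\le|\pi|\le m$. These functions are smooth in $x$ and analytic in the frequencies.

**Proposition 2.2.** *For every $I$ and all frequencies in $\Lambda$, we have $W_I=\tilde W_I$ outside $\overline B$.*

PROOF: Take the incident wave $\sum_{l\in I}\varepsilon_lf_l(t-z)$, and let $u_L$ be the coefficient of $\prod_{l\in L}\varepsilon_l$ in the Taylor series of the solution. By polarization, equality of the data gives $u_I=\tilde u_I$ on $\mathbf R\times\Omega$. Each $u_{\{l\}}$ solves the linear equation with incident wave $f_l(t-z)$. For $|L|\ge2$,
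$$(\partial_t^2-\Delta+q)u_L=-\sum_\pi a_{|\pi|}\prod_{L'\in\pi}u_{L'},\qquad u_L=0\ \text{ for }t\ll0.$$

Fix $\tau>\tau_0$ and write $f_l(s)=\int_{\operatorname{Im}k=\tau}\hat f_l(k)e^{-iks}\,dk$. We claim that
$$u_L(t,x)=\int e^{-ik_L(t-z)}\,W_L(x)\prod_{l\in L}\hat f_l(k_l)\,dk_l.\tag{2.6}$$
The integral converges because $W_L$ grows polynomially in the frequencies. By induction on $|L|$, the difference $v$ of the two sides solves $(\partial_t^2-\Delta+q)v=0$. Its energy
$$\mathsf E:=\|v_t\|^2+\|\nabla v\|^2+\tau_0^2\|v\|^2$$
is $O(e^{2\tau t})$ as $t\to-\infty$ and satisfies $\mathsf E'\le\frac32\tau_0\mathsf E$. Hence $v=0$.

The functions $\hat f_l$ span a dense subspace of the Schwartz space of the line $\operatorname{Im}k=\tau$. Therefore (2.6) gives $W_I=\tilde W_I$ in $\Omega$ for frequencies on that line, and then for all frequencies in $\Lambda$ by analyticity. Finally, $e^{ik_Iz}(W_I-\tilde W_I)$ solves a Helmholtz equation in the connected set $\mathbf R^n\setminus\overline B$. It is real analytic there, so it vanishes there. ∎

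## 3. SOURCES GENERATED BY THE NONLINEARITY

We now allow a second kind of input. Instead of (2.4), an index $l$ may be assigned a pair $(\mu,\tilde\mu)\in\mathcal E^2$, in which case we set
$$W_l:=S(k_l)\mu,\qquad\tilde W_l:=\tilde S(k_l)\tilde\mu.\tag{3.1}$$
The recursion (2.5) is unchanged. This corresponds to placing the sources $\mu e^{-ik_l(t-z)}$ and $\tilde\mu e^{-ik_l(t-z)}$ inside the two media.

Call a set $\mathcal M\subset\mathcal E^2$ *admissible* if $W_I=\tilde W_I$ outside $\overline B$ for every finite list of inputs, each of which is a plane wave or a pair in $\mathcal M$. Repetitions are allowed, and the frequencies range over $\Lambda$.

The empty set is admissible by Proposition 2.2. Using Zorn's lemma, fix a maximal admissible set $\mathcal M$. Since $W_I$ is linear in each input, $\mathcal M$ is a linear space. By Proposition 2.1(ii), $\mathcal M$ contains every smooth pair that is a uniform limit of its elements.

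**Theorem 3.1.** *We have $(a\Psi,\tilde a\tilde\Psi)\in\mathcal M$ in each of the following cases.*

(i) *$\Psi=\psi_1\cdots\psi_m$ and $\tilde\Psi=\tilde\psi_1\cdots\tilde\psi_m$, where each $(\psi_l,\tilde\psi_l)$ is either $(1,1)$ or $(J\mu_l,J\tilde\mu_l)$ with $(\mu_l,\tilde\mu_l)\in\mathcal M$.*

(ii) *$\Psi=\tilde\Psi=\prod_{l=1}^m\big(\beta_l|\nabla\varphi|^{-2}\big)$. Here $\varphi$ is real and smooth, $\nabla\varphi\ne0$ on the supports of the $\beta_l\in\mathcal E$, and $(\beta_le^{i\lambda\varphi},\beta_le^{i\lambda\varphi})\in\mathcal M$ for all real $\lambda$.*

PROOF: By maximality, it is enough to show that $\mathcal M$ remains admissible when the new pair is added. We use induction on the number of times this pair occurs in a list. Consider a list $I'\cup\{0\}$ in which the input $0$ is the new pair, with frequency $k$. By analyticity we may assume that $\operatorname{Im}k>m\tau_0$.

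Put $c_1=\dots=c_{m-1}=1$ and $c_m=1-m$. These numbers add up to zero, but no nonempty proper subfamily does. Replace the input $0$ by a set $K=\{1,\dots,m\}$ of inputs depending on a large parameter $\lambda$, as follows.

In case (i), the input $l$ has frequency $k_l=k/m+c_l\lambda$. It is either the plane wave, and then we set $d_l=1$, or the pair $(\mu_l,\tilde\mu_l)$, and then we set $d_l=-2ik_l$.

In case (ii), the input $l$ has frequency $k/m$ and source $\beta_le^{ic_l\lambda\varphi}$ in both equations, and we set $d_l=c_l^2\lambda^2$.

Multiply $W_l$ and $\tilde W_l$ by $d_l$ for $l\in K$. This multiplies $W_{I'\cup K}$ and $\tilde W_{I'\cup K}$ by the same constant, so by the induction hypothesis they agree outside $\overline B$.

Let $\lambda\to\infty$. Bounds and limits are understood on compact sets, with all derivatives in case (i) and in the uniform norm in case (ii). By Proposition 2.1, the $W_l$ are bounded and $\prod_{l\in K}W_l\to\Psi$. Call a set $L\subset I'\cup K$ *split* if $\emptyset\ne L\cap K\ne K$. For split $L$ and fixed $g\in\mathcal E$, we have
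$$S(k_L)\Big(g\prod_{l\in L\cap K}W_l\Big)\to0.\tag{3.2}$$
In case (i) this holds because $|\operatorname{Re}k_L|\to\infty$. In case (ii) it holds because, by (2.2), the argument of $S(k_L)$ is weak-star null. In both cases $S(k_L)$ also maps null sequences supported in $\overline B$ to null sequences.

It follows by induction on $|L|$ that $W_L\to0$ for every split $L$ with $|L|\ge2$. Indeed, each term of (2.5) either contains a factor of this type with a smaller index set, or has the form (3.2).

Next let $L\supset K$, so that $k_L$ does not depend on $\lambda$. A partition of $L$ that separates elements of $K$ can contribute to the limit only if every element of $K$ is a block by itself. Since there are at most $m$ blocks, this forces $L=K$. Consequently,
$$W_K\to-S(k)(a\Psi).$$
For larger $L$, only the partitions that keep $K$ inside one block survive. These are precisely the partitions obtained by treating $K$ as the single index $0$. Induction on $|L|$ gives $W_{I'\cup K}\to-W_{I'\cup\{0\}}$. The same holds for the second equation, and the result follows. ∎

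Put $\alpha:=Ja$ and $\tilde\alpha:=J\tilde a$, so that $\alpha_z=a$ and $\tilde\alpha_z=\tilde a$.

**Proposition 3.2.** *For every $g\in C^\infty(\mathbf R)$, we have $\big(a\,g(\alpha),\tilde a\,g(\tilde\alpha)\big)\in\mathcal M$.*

PROOF: Theorem 3.1(i), with all factors equal to $1$, gives $(a,\tilde a)\in\mathcal M$. Since $J(a\alpha^j)=\alpha^{j+1}/(j+1)$, the same theorem gives the statement for all monomials by induction. The Weierstrass approximation theorem gives the general case. ∎

## 4. RECOVERY OF $a_m(x)$ AND OF RAY INTEGRALS

For $\eta\in\mathbf R^n$ with $\eta_n\ne0$, define
$$\sigma(\eta):=-\frac{|\eta|^2}{2\eta_n},\qquad\omega(\eta):=\theta+\frac{\eta}{\sigma(\eta)}.$$
The unit vector $\omega(\eta)$ is the mirror image of $\theta$ in the hyperplane $\eta^\perp$. We denote the divergent beam transform by
$$Dq(x,\omega):=\int_0^\infty q(x+s\omega)\,ds.$$

**Theorem 4.1.** (i) *We have $a=\tilde a$.*

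(ii) *Let $\beta\in\mathcal E$, let $\varphi$ be real and smooth, and suppose that $(\beta e^{i\lambda\varphi},\beta e^{i\lambda\varphi})\in\mathcal M$ for all real $\lambda$. Then*
$$D(q-\tilde q)\big(y,\omega(\nabla\varphi(y))\big)=0\quad\text{whenever }\beta(y)\,\varphi_z(y)\ne0.\tag{4.1}$$

PROOF: Let $(\mu,\tilde\mu)\in\mathcal M$. For a unit vector $\omega$, put
$$w:=R(k)(e^{ikz}\mu),\qquad p:=1-S_{-\omega}(k)q.$$
Since $R(k)$ is symmetric for the bilinear pairing,
$$\int e^{-ik\omega\cdot x}(-\Delta-k^2)w\,dx=\int e^{-ik\omega\cdot x}(e^{ikz}\mu-qw)\,dx=\int e^{-ik(\omega-\theta)\cdot x}\,p\,\mu\,dx.$$
The function $w-\tilde w$ has compact support, so integration by parts shows that the left side is the same for the two equations. Hence
$$\int e^{-ik(\omega-\theta)\cdot x}\,(p\mu-\tilde p\tilde\mu)\,dx=0.\tag{4.2}$$

Fix $\tau>\tau_0$ and a cutoff $\gamma\in C_c^\infty(\{\eta_n\ne0\})$. For $\eta\in\operatorname{supp}\gamma$, take $\omega=\omega(\eta)$ and $k=\lambda\sigma(\eta)+i\tau$. The exponential in (4.2) becomes $e^{-i\lambda\eta\cdot x}E(x,\eta)$, where
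$$E(x,\eta):=e^{\tau(\omega(\eta)-\theta)\cdot x}>0.$$
By (2.1), uniformly for $x\in\overline B$,
$$p=1+\frac{Dq(x,\omega(\eta))}{2i\lambda\sigma(\eta)}+\sum_{j=2}^{n+1}\lambda^{-j}p_j(x,\eta)+O(\lambda^{-n-2}),\tag{4.3}$$
with smooth $p_j$. Multiply (4.2) by $(\lambda/2\pi)^n\gamma(\eta)e^{i\lambda\eta\cdot y}$ and integrate over $\eta$. For $A\in C_c^\infty(\mathbf R^{2n})$, stationary phase [14, Sec. 7.7] gives
$$\Big(\frac\lambda{2\pi}\Big)^n\iint e^{i\lambda[(y-x)\cdot\eta+\varphi(x)]}A(x,\eta)\,dx\,d\eta=e^{i\lambda\varphi(y)}A(y,\nabla\varphi(y))+O(\lambda^{-1}).\tag{4.4}$$
The remainder in (4.3) contributes $O(\lambda^{-2})$ when $\mu$ and $\tilde\mu$ are bounded.

For (i), use $\mu=ae^{i\lambda\alpha}$ and $\tilde\mu=\tilde ae^{i\lambda\tilde\alpha}$, as Proposition 3.2 permits. Suppose that $a(y)\ne0$ and $\nabla\alpha(y)\ne\nabla\tilde\alpha(y)$. Choose $\gamma$ equal to $1$ at $\nabla\alpha(y)$ and to $0$ at $\nabla\tilde\alpha(y)$. Then (4.4) gives $E(y,\nabla\alpha(y))\,|a(y)|=O(\lambda^{-1})$, which is impossible. So the two gradients agree, and their last components give $a(y)=\tilde a(y)$. Exchanging the two equations proves (i).

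For (ii), use $\mu=\tilde\mu=\beta e^{i\lambda\varphi}$ and choose $\gamma(\nabla\varphi(y))=1$. The terms of order zero in (4.3) cancel, and the terms of order $\lambda^{-1}$ give (4.1). ∎

## 5. UNIQUE RECOVERY OF $q(x)$

We now have $a=\tilde a$, and the open set $U:=\{a\ne0\}$ is nonempty. In order to use (4.1), we need a large supply of phases $\varphi$.

Let $\mathcal B$ consist of the smooth complex functions $b$ on $\mathbf R^n$ such that
$$\big(ab\,g(\alpha),\,ab\,g(\alpha)\big)\in\mathcal M\quad\text{for all }g\in C^\infty(\mathbf R).$$
This linear space contains $1$ and is stable under multiplication by functions of $\alpha$. It also contains every smooth function that is a uniform limit of its elements on $\overline B$.

Suppose that $\varphi$ is real and smooth, and that $b_le^{i\lambda\varphi}\in\mathcal B$ for all real $\lambda$. Then we have two rules:
$$b_1b_2\,(a/\varphi_z)^2\in\mathcal B\quad\text{if }\varphi_z\ne0\text{ on the supports of }ab_1,\ ab_2,\tag{5.1}$$
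$$\prod_{l=1}^m\frac{ab_l}{|\nabla\varphi|^2}\in\mathcal B\quad\text{if }\nabla\varphi\ne0\text{ on the supports of all the }ab_l.\tag{5.2}$$
To get (5.1), apply Theorem 3.1(i) to $\mu_1=ab_1g(\alpha)e^{i\lambda\varphi}$ and $\mu_2=ab_2e^{-i\lambda\varphi}$, with the remaining factors equal to $1$. Then multiply by $\lambda^2$ and use (2.3). Rule (5.2) is Theorem 3.1(ii), with the factor $g(\alpha)$ absorbed into $b_1$.

Let $\mathcal A$ be the space of real-valued functions in $\mathcal B\cap C_c^\infty(U)$. Define
$$V:=\{x:\chi(x)\ne0\text{ for some }\chi\in\mathcal A\},\qquad N_x:=\{\nabla b(x):b\in\mathcal A\}.$$
Thus $V$ is an open subset of $U$, and $N_x$ is a linear subspace of $\mathbf R^n$. Call a smooth real function on an open subset of $V$ *basic* if its gradient lies in $N_x$ at each point $x$. Smooth functions of basic functions are basic. On $U$, put
$$Xb:=\frac{b_z}{a},\qquad\Gamma(b,b'):=\frac{\nabla b\cdot\nabla b'}{a}.$$

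**Proposition 5.1.** (i) *$\mathcal A$ is an algebra. If $\chi,b\in\mathcal A$ and $G\in C^\infty(\mathbf R^2)$, then $\chi\,G(\alpha,b)\in\mathcal B$.*

(ii) *$V$ is nonempty.*

(iii) *The function $\alpha$ is basic on $V$, and so are $Xb$ and $\Gamma(b,b')$ for $b,b'\in\mathcal A$.*

PROOF: Since $\alpha_z=a$, rule (5.1) with $\varphi=\alpha$ shows that $\mathcal A$ is closed under products. Polynomial approximation of $G$ completes (i).

For (ii), note that $\alpha(U)$ is open. By Sard's theorem, the critical values taken by $\alpha$ on $\overline B$ form a compact null set. Choose a real $g_0\in C_c^\infty(\mathbf R)$ that vanishes near this set but not everywhere on $\alpha(U)$. Then
$$\rho:=\frac{a\,g_0(\alpha)}{|\nabla\alpha|^2}$$
is smooth, is not identically zero, and vanishes outside $U$.

Apply (5.2) with $\varphi=\alpha$, $b_1=g_0(\alpha)b$, and $b_2=\dots=b_m=g_0(\alpha)$. It shows that $b\in\mathcal B$ implies $\rho^mb\in\mathcal B$. Hence $\mathcal B$ contains all polynomials in $\rho^m$, and therefore all smooth functions $h(\rho^m)$. If $h$ is real and vanishes near $0$, then $h(\rho^m)$ has compact support in $U$. A suitable such $h$ gives a nonzero element of $\mathcal A$.

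For (iii), let $x\in V$ and choose $\chi\in\mathcal A$ with $\chi(x)\ne0$. Since $\chi\alpha\in\mathcal A$, we have $\nabla\alpha(x)\in N_x$. Put $\varphi=\alpha+sb$. For small real $s$ we have $X\varphi>1/2$ on $\operatorname{supp}\chi$, and $\chi e^{i\lambda\varphi}\in\mathcal B$ by (i). Rules (5.1) and (5.2) then give
$$\chi^2\,(X\varphi)^{-2}\in\mathcal A,\qquad\chi^m\,\Gamma(\varphi,\varphi)^{-m}\in\mathcal A.$$
So the gradients of $X\varphi$ and $\Gamma(\varphi,\varphi)$ at $x$ lie in $N_x$. These gradients are polynomials in $s$, and their top coefficients are the gradients of $Xb$ and $\Gamma(b,b)$. Polarization finishes the proof. ∎

Let $r\ge1$ be the maximum of $\dim N_x$ over $V$. Choose $b_1,\dots,b_r\in\mathcal A$ whose gradients are independent at some point of $V$, and let $V_0\subset V$ be the open set where they are independent. These gradients span $N_x$ on $V_0$. Hence the basic functions on $V_0$ are exactly those that are locally functions of $\mathbf b:=(b_1,\dots,b_r)$. By the chain rule, $X$ and $\Gamma$ map basic functions on $V_0$ to basic functions.

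A *fiber* is a connected component $F$ of a level set of $\mathbf b$ in $V_0$. It is a submanifold with normal space $N_x$ at $x$, and basic functions are constant on it.

**Proposition 5.2.** (i) *Every fiber is compact, and $r\ge2$.*

(ii) *We have $\theta\in N_x$ for all $x\in V_0$.*

(iii) *For each $y\in V_0$ there is $\delta>0$ such that $y+v\in V_0$ and $v\in N_{y+v}$ whenever $v\in N_y$ and $|v|<\delta$.*

PROOF: Let $F$ be a fiber. Some $\chi\in\mathcal A$ equals a nonzero constant on $F$, so $\overline F$ is a compact subset of $V$. The basic function $\det[\Gamma(b_j,b_l)]$ is a nonzero constant on $F$, and hence on $\overline F$. Thus $\overline F\subset V_0$, which gives $\overline F=F$.

If $r=1$, then $N_x$ is spanned by $\nabla\alpha(x)$, whose last component is nonzero. At a point where $x_1$ is largest on $F$, however, $N_x$ contains $(1,0,\dots,0)$. This contradiction proves (i).

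For (ii), decompose $\theta=\theta_H+\theta_V$ with $\theta_H\in N_x$ and $\theta_V\perp N_x$. Then
$$\theta_H=\sum_lc_l\nabla b_l,\qquad\text{where}\quad\sum_l\Gamma(b_j,b_l)\,c_l=Xb_j,$$
so the $c_l$ are basic. So is
$$\kappa:=\frac{|\theta_H|^2}{a}=\sum_lc_l\,Xb_l.$$
Moreover $\kappa\ne0$, because $\theta\cdot\nabla\alpha\ne0$. With $Y:=\nabla(1/a)$, direct differentiation gives
$$X\Gamma(b,b)-2\Gamma(b,Xb)=\Gamma(b,b)\,\theta\cdot Y-2\,(Xb)\,\nabla b\cdot Y.\tag{5.3}$$
For basic $b$, the left side is constant on $F$. We use this for two linear combinations $b$ of $b_1,\dots,b_r$ with constant coefficients.

Since $r\ge2$, there is a nontrivial combination with $Xb=0$ on $F$. For it, $\Gamma(b,b)$ is a nonzero constant on $F$, so (5.3) shows that $\theta\cdot Y$ is constant on $F$. The combination with coefficients $c_l|_F$ satisfies $\nabla b=\theta_H$ and $Xb=\Gamma(b,b)=\kappa$ on $F$. It shows that $\theta\cdot Y-2\theta_H\cdot Y$ is constant on $F$. Consequently $\theta_V\cdot Y$ is constant on $F$.

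Now $\theta_V$ is the gradient of the function $z$ restricted to $F$, and it vanishes where that function is largest. Hence $\theta_V\cdot Y=0$ on $F$. Thus $a$ is constant along each integral curve of $\theta_V$, and so is $|\theta_V|^2=1-\kappa a$. Along such a curve, $z$ increases at the constant rate $|\theta_V|^2$ for all time. Since $F$ is compact, $\theta_V=0$. This proves (ii), and it also shows that $a=1/\kappa$ is basic.

Near $y$ we therefore have $\nabla b_j\cdot\nabla b_l=G_{jl}(\mathbf b)$ with smooth functions $G_{jl}$. Statement (iii) is now the familiar fact that a geodesic which starts horizontal for a Riemannian submersion remains horizontal [15]. To see it directly, solve
$$\dot x=\sum_l\zeta_l\nabla b_l(x),\qquad\dot\zeta_l=-\frac12\sum_{j,j'}(\partial_lG_{jj'})(\mathbf b(x))\,\zeta_j\zeta_{j'},$$
with $x(0)=y$ and $\dot x(0)$ any unit vector in $N_y$. The solutions exist in $V_0$ on a common interval, and differentiation gives $\ddot x=0$. So they are straight lines with $\dot x\in N_x$. ∎

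**Theorem 5.3.** *We have $q=\tilde q$ on $\mathbf R^n$.*

PROOF: Put $Q:=q-\tilde q$. Let $x\in V_0$, and let $\omega\in N_x$ be a unit vector different from $\theta$. By Proposition 5.2(ii), there is $b\in\mathcal A$ with $\nabla b(x)=\omega-\theta$. Then $b_z(x)\ne0$ and $\omega(\nabla b(x))=\omega$.

Choose $\chi\in\mathcal A$ with $\chi(x)\ne0$. By Proposition 5.1(i), Theorem 4.1(ii) applies with $\beta=a\chi$ and $\varphi=b$. Including $\omega=\theta$ by continuity, we obtain
$$DQ(x,\omega)=0,\qquad x\in V_0,\quad\omega\in N_x,\quad|\omega|=1.\tag{5.4}$$

Let $x_*\in\mathbf R^n$ be arbitrary. Fix a fiber $F$, and let $y$ be a point of $F$ nearest to $x_*$. Then $x_*-y\in N_y$. Since $r\ge2$, there is a two-dimensional subspace $\Pi\subset N_y$ containing both $\theta$ and $x_*-y$.

For small $v\in\Pi$ not parallel to $\theta$, Proposition 5.2 shows that $N_{y+v}$ contains $v$ and $\theta$, and hence all of $\Pi$. By (5.4), the plane $y+\Pi$ therefore contains an open disk $\mathcal O$ such that $Q$ integrates to zero over every half-line in the plane that starts in $\mathcal O$.

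This forces $Q$ to vanish on the whole plane, by a known unique continuation property of the X-ray transform [16]. We include the short proof. Differentiating along the half-lines gives $Q=0$ on $\mathcal O$. Identify the plane with $\mathbf C$, with $\mathcal O$ centered at $0$. Integration over the directions gives
$$\int_{\mathbf C}\frac{Q(w)}{|w-w'|}\,dA(w)=0,\qquad w'\in\mathcal O.$$
Differentiating in $w'$ and $\overline{w'}$ at $w'=0$, we get
$$\int_{\mathbf C}Q(w)\,|w|^{-1}\,w^{-j}\,\overline w^{\,-l}\,dA(w)=0,\qquad j,l\ge0.$$
By the Stone–Weierstrass theorem, polynomials in $1/w$ and $1/\overline w$ are dense in the continuous functions on the support of $Q|_{\mathbf C}$. Thus $Q=0$ on the plane, and in particular $Q(x_*)=0$. ∎

## 6. RECOVERY OF $a_j(x)$ WITH $2\le j<m$

The remaining coefficients are obtained recursively from the following inverse source result.

**Proposition 6.1.** *If $\mu\in\mathcal E$ and $S(k)\mu=0$ outside $\overline B$ for all $k\in\Lambda$, then $\mu=0$.*

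PROOF: Let $h\in C_c^\infty(\mathbf R)$ be supported in $[s_1,s_2]$. As in (2.6), the function
$$w_h(t,x):=\int_{\operatorname{Im}k=\tau}\hat h(k)\,e^{-ik(t-z)}\,S(k)\mu\,dk$$
is the solution to $(\partial_t^2-\Delta+q)w=h(t-z)\mu$ that vanishes for $t\ll0$. It vanishes for $x\notin\overline B$ by hypothesis, and for $t-z<s_1$ by finite speed of propagation.

We use Tataru's unique continuation theorem [17] in the following standard form. If $w$ solves $(\partial_t^2-\Delta+q(x))w=0$ for $t>T$, and vanishes there for $x\notin\overline B$, then $w=0$ for $t>T+\operatorname{diam}B$. Hence $w_h=0$ for large $t$. The forward light cone of a point with $t-z>s_2$ avoids the source. Finite speed of propagation backward in time therefore gives $w_h=0$ for $t-z>s_2$.

For a test function $\chi(x)$, put $\Theta(k):=\int\chi\,S(k)\mu\,dx$. We have shown that the distribution
$$h\mapsto\int w_h(z,x)\,\chi(x)\,dx=\int_{\operatorname{Im}k=\tau}\hat h(k)\,\Theta(k)\,dk$$
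is supported at the origin. Hence $\Theta$ is a polynomial on the line $\operatorname{Im}k=\tau$. It tends to zero by (2.1), so it vanishes. Thus $S(k)\mu=0$ on that line, and $\mu=P_kS(k)\mu=0$. ∎

The coefficients are thus identified in the following order.

(i) The expansion in the amplitude gives the functions $W_I$ outside $\overline B$.

(ii) Limits of these functions give the sources $a_m\,g(\alpha)$, which determine $a_m$.

(iii) Further limits give the algebra $\mathcal A$, whose ray integrals determine $q$.

(iv) Proposition 6.1 determines $a_2,\dots,a_{m-1}$ one at a time.

**Theorem 6.2.** *Let $n\ge2$. Consider two equations of the form (1.1), possibly of different degrees, with real coefficients in $C_c^\infty(B)$. Assume that at least one nonlinear coefficient in one of them is not identically zero. If the two equations have the same data on a nonempty open set $\Omega\subset\mathbf R^n\setminus\overline B$, for the single incident direction $\theta$, then $q=\tilde q$ and $a_j=\tilde a_j$ for all $j$.*

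PROOF: Theorems 4.1 and 5.3 give $a_m=\tilde a_m$ and $q=\tilde q$. Let $2\le j<m$, and suppose that $a_l=\tilde a_l$ for $2\le l<j$. Take a list $I$ of $j$ plane waves. For every proper subset $L$ of $I$ we have $W_L=\tilde W_L$ everywhere. Hence (2.5) and Proposition 2.2 give
$$S(k_I)\Big((a_j-\tilde a_j)\prod_{l\in I}W_l\Big)=0\quad\text{outside }\overline B.$$
Fix $k$ with $\operatorname{Im}k>j\tau_0$. Choose $k_1=\dots=k_{j-1}=k/j+\lambda$ and $k_j=k/j-(j-1)\lambda$, and let $\lambda\to\infty$. Each $W_l$ tends to $1$, so $S(k)(a_j-\tilde a_j)=0$ outside $\overline B$. This extends to all $k\in\Lambda$ by analyticity, and Proposition 6.1 gives $a_j=\tilde a_j$. ∎

## 7. EXAMPLES

We illustrate the argument for the equation $u_{tt}-\Delta u+qu+\frac16au^3=0$ in $\mathbf R^3$.

First let $a=\alpha_z$, where $\alpha$ is a nonzero smooth function of $|x-x_0|$ supported in a small ball. The ball may lie far from the support of $q$. Three plane waves with frequencies $k/3+\lambda$, $k/3+\lambda$, and $k/3-2\lambda$ give $W_I\to-S(k)a$, which is the field of a source inside the ball. Iteration gives the sources $ae^{i\lambda\alpha}$. At a point $y$ with $a(y)\ne0$, the direction in (4.1) is
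$$\omega=\theta-2(\theta\cdot\nu)\,\nu,\qquad\nu=\frac{y-x_0}{|y-x_0|}.$$
The inclusion therefore acts as a family of concentric spherical mirrors. Each one deflects the incident beam through the potential, and the data determine the integral of $q$ along every deflected ray.

Next let $q$ and $a$ be invariant under rotations about the $z$-axis, with $a$ supported in a solid torus around that axis. Every solution to (1.1)–(1.2) is then rotation invariant, and so is every source generated from the plane waves by Theorem 3.1. None of these sources can be concentrated near a single point. This is why Section 5 has to allow fibers of positive dimension. The generated functions are constant on circles, whose normal planes are the meridian planes, and these planes cover $\mathbf R^3$. By Theorem 6.2, no other pair of coefficients, symmetric or not, has the same data.

## References

[1] Rakesh and M. Salo, *The fixed angle scattering problem and wave equation inverse problems with two measurements,* Inverse Problems **36**, 035005 (2020).

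[2] Rakesh and M. Salo, *Fixed angle inverse scattering for almost symmetric or controlled perturbations,* SIAM J. Math. Anal. **52**, 5467–5499 (2020).

[3] A. Bayliss, Y. Li, and C. S. Morawetz, *Scattering by a potential using hyperbolic methods,* Math. Comp. **52**, 321–338 (1989).

[4] P. Stefanov, *Generic uniqueness for two inverse problems in potential scattering,* Commun. Partial Differential Equations **17**, 55–68 (1992).

[5] J. A. Barceló, C. Castro, T. Luque, C. J. Meroño, A. Ruiz, and M. C. Vilela, *Uniqueness for the inverse fixed angle scattering problem,* arXiv:1811.03443.

[6] K. El Maddah, M. Lassas, T. Liimatainen, V. Pohjola, and T. Tyni, *Reconstruction for an inverse scattering problem with a Kerr type nonlinearity,* arXiv:2606.13337.

[7] Y. Kurylev, M. Lassas, and G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations,* Invent. Math. **212**, 781–857 (2018).

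[8] A. Feizmohammadi and L. Oksanen, *Recovery of zeroth order coefficients in non-linear wave equations,* arXiv:1903.12636.

[9] A. Sá Barreto and P. Stefanov, *Recovery of a general nonlinearity in the semilinear wave equation,* arXiv:2107.08513.

[10] T. Furuya, *The direct and inverse scattering problem for the semilinear Schrödinger equation,* arXiv:1911.07005.

[11] T. Aktosun, V. G. Papanicolaou, and V. Zisis, *Inverse scattering on the line for a generalized nonlinear Schrödinger equation,* Inverse Problems **20**, 1267–1280 (2004).

[12] P. J. Westervelt, *Parametric acoustic array,* J. Acoust. Soc. Am. **35**, 535–537 (1963).

[13] A. A. Agrachev and A. V. Sarychev, *Navier–Stokes equations: controllability by means of low modes forcing,* J. Math. Fluid Mech. **7**, 108–152 (2005).

[14] L. Hörmander, *The analysis of linear partial differential operators I,* 2nd ed., Springer, Berlin, 1990.

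[15] B. O'Neill, *Submersions and geodesics,* Duke Math. J. **34**, 363–373 (1967).

[16] J. Ilmavirta and K. Mönkkönen, *Unique continuation of the normal operator of the X-ray transform and applications in geophysics,* Inverse Problems **36**, 045014 (2020).

[17] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem,* Commun. Partial Differential Equations **20**, 855–884 (1995).
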